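\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\dual}{D}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\Groth}{\operatorname{K_0}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\Clu}{\mathcal{C}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vc}{\vec{c}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
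\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title{The tilting graph of a weighted projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that the tilting graph of a weighted
  projective line, or equivalently the exchange graph of the cluster
  category of a canonical algebra, is connected. The result is due to
  Barot, Kussin and Lenzing for non-negative Euler characteristic and
  to Fu and Geng in general. Our argument treats all weight types at
  once, stays inside the category of coherent sheaves, and rests on
  one elementary inequality.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Her=\coh(\XX)$ be the category of coherent sheaves on a weighted
projective line and let $\Clu$ be its cluster category. The study of
$\Clu$ by Barot, Kussin and Lenzing culminates in the theorem that the
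tilting graph of $\Clu$ is connected if the Euler characteristic
$\chi_\Her$ is non-negative \cite[Thm.~8.8]{BKL}. Their proof uses
H\"ubner's mutation sequences and rank additivity, the structure of the
category of vector bundles in the domestic case, and the automorphism
group of $\Clu$ in the tubular case. Fu and Geng \cite{FG} later proved
connectedness for the cluster category of any connected hereditary
category with a tilting object. They use Iyama-Yoshino reduction, a
theorem of Amiot and Oppermann to identify the reduced category, and
separate reachability arguments for sheaves and for modules, the latter
depending on a theorem of Unger on wild hereditary algebras.

In this paper we prove the connectedness theorem for every $\XX$
without any of these tools, see Theorem~\ref{thm:main}. We need only
the basic facts listed in Section~\ref{sec:basics}. Even the existence
of two complements for an almost complete tilting object is not
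required. The other results of \cite{BKL}, on cluster structures and
automorphisms, are neither used nor reproved.

The main point is the following. Suppose that an exceptional object $E$
has a quotient of smaller positive size, measured by a suitable additive
function $\ell$. Then there is an exact sequence
$0\ra P\ra E^m\ra C\ra 0$ such that $E\oplus P$ and $E\oplus C$ are
rigid, $\ell(P)\neq\ell(E)$, and
$$
0<\ell(P)\,\ell(C)\leq\ell(E)^2 .
$$
So $P$ or $C$ is smaller than $E$, see Proposition~\ref{prop:descent}.
We apply this twice. In a perpendicular category it shows that the
tilting objects containing a given bundle are connected to each other,
see Proposition~\ref{prop:face}. In $\Her$ itself, with $\ell$ the
rank, it leads from any exceptional bundle to a line bundle.

The plan of fixing a summand, applying induction, and then moving the
summand through rigid pairs is that of \cite{FG}. The idea of comparing
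$E$ with summands of its two Bongartz complements goes back, as we
recall it, to Hubery's treatment of hereditary algebras \cite{Hub}. It
is closely related to Schofield induction \cite{Ri,KM}. The completions
and universal extensions below are variants of Bongartz's construction
\cite{Bo}, compare \cite{HU}, and the passage to a perpendicular
category follows the pattern of Jasso's reduction \cite{Ja}. Our
contribution is the direct proof of the descent step, in a form that
serves both inductions.

\section{Basic Results}\label{sec:basics}

The base field $k$ is algebraically closed, and the weight type of
$\XX$ is arbitrary.

\subsection*{Notation}

We put $\hom(X,Y)=\dim_k\Hom(X,Y)$. For $U\in\Her$ we denote by
$\add U$, $\Sub U$ and $\Gen U$ the classes of direct summands,
subobjects and quotients, respectively, of finite direct sums of copies
of $U$. The number of non-isomorphic indecomposable summands of $U$ is
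$|U|$, and
$$
U^\perp=\{X\in\Her\mid \Hom(U,X)=0=\Ext(U,X)\}.
$$
The object $U$ is \emph{rigid} if $\Ext(U,U)=0$. A rigid object is
\emph{exceptional} if it is indecomposable, and \emph{tilting} if
$U^\perp=0$. The vertices of the \emph{tilting graph} $\Gamma_\Her$ are
the basic tilting objects up to isomorphism, and two of them are
adjacent if they have all but one indecomposable summand in common. We
write $\Gamma(U)$ for the full subgraph on those $T$ with $U\in\add T$.

The graph $\Gamma_\Clu$ is formed in the same way from the
cluster-tilting objects of $\Clu=\Der(\Her)/(\tau^{-1}[1])^\ZZ$. The
natural functor $\Her\ra\Clu$ is bijective on isomorphism classes of
indecomposables and matches tilting objects with cluster-tilting
objects \cite[Prop.~3.4]{BMRRT}. Hence $\Gamma_\Clu=\Gamma_\Her$, and
we work in $\Her$ from now on.

\subsection*{Standard facts}

We use (S1)--(S3) from \cite{GL}, (S4) from \cite[Lem.~4.1]{HR}, whose
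proof applies verbatim to $\Her$, and (S5) from \cite[Ch.~I]{HRS}. See
also \cite{Me}.
\begin{itemize}
\item[(S1)] The category $\Her$ is abelian and hereditary, with finite
  dimensional Hom- and Ext-spaces and Serre duality
  $\dual\Ext(X,Y)\simeq\Hom(Y,\tau X)$.
\item[(S2)] The rank is non-negative and additive on short exact
  sequences. Indecomposables of positive rank are bundles, subobjects
  of bundles are bundles, and every non-zero bundle contains a line
  bundle. If $S$ is the simple sheaf at an ordinary point, then
  $\hom(X,S)=\rank X$ for each bundle $X$.
\item[(S3)] The line bundles are the $\Oo(\vx)$, where $\vx$ runs
  through an ordered abelian group $\LL$ generated by the interval
  $0\leq\vy\leq\vc$. For each $\vx$ the object
  $G_{\vx}=\bigoplus_{0\leq\vy\leq\vc}\Oo(\vx-\vy)$ is tilting, and
  each of these summands embeds into $\Oo(\vx)$.
\item[(S4)] If $E$ is exceptional, then $\End(E)=k$.
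\item[(S5)] The classes of the indecomposable summands of a basic
  tilting object form a basis of $\Groth(\Her)\simeq\ZZ^n$.
\end{itemize}
By (S5) a tilting object $T$ has positive rank and $|T|=n$. It is also
\emph{maximal rigid}: if $T\oplus X$ is rigid, then $T\oplus X$ is
tilting, so $X\in\add T$.

Heredity will be used, mostly without mention, in the form
\begin{equation}\label{eq:her}
  \Ext(X,Y)=0\quad\Longrightarrow\quad\Ext(\Sub X,\Gen Y)=0 .
\end{equation}
For instance, it shows that the image of a morphism between objects of
$U^\perp$ lies in $U^\perp$. By the long exact sequence so do its
kernel and cokernel. Thus $U^\perp$ is an exact abelian subcategory of
$\Her$.

\subsection*{Universal morphisms}

A basis of $\Hom(X,Y)$, say with $m$ elements, defines the
\emph{evaluation} $X^m\ra Y$ and the \emph{coevaluation} $X\ra Y^m$.

\begin{Lemma}\label{lem:universal}
  \textnormal{(a)} If $U$ is rigid and $X\in\Sub U$, then coevaluation
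  gives an exact sequence $0\ra X\ra U^m\ra C\ra0$ with $U\oplus C$
  rigid.

  \textnormal{(b)} If $E$ is exceptional, then the kernel $K$ of any
  evaluation $E^b\ra Y$ lies in $E^\perp$.
\end{Lemma}

\begin{proof}
  (a) An embedding of $X$ into a power of $U$ factors through the
  coevaluation, which is therefore a monomorphism. Since
  $\Hom(U^m,U)\ra\Hom(X,U)$ is surjective and $U$ is rigid, we have
  $\Ext(U\oplus C,U)=0$. As $U\oplus C\in\Gen U$, the claim follows
  from \eqref{eq:her}.

  (b) Let $Y'\subseteq Y$ be the image. By (S4) the map
  $\Hom(E,E^b)\ra\Hom(E,Y')=\Hom(E,Y)$ is bijective. Since $E$ is
  rigid, its kernel and cokernel are $\Hom(E,K)$ and $\Ext(E,K)$.
\end{proof}

\begin{Lemma}\label{lem:completion}
  Let $U$ be rigid of positive rank.

  \textnormal{(a)} There is a vertex $T_U$ of $\Gamma(U)$ such that
  $\add T_U$ contains each $X\in\Gen U$ with $\Ext(X,U)=0$. In
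  particular $\Gamma(U)$ is non-empty and $|U|\leq n$.

  \textnormal{(b)} There is an object $I\in\Her$ such that the function
  $\ell_U=\hom(-,I)$ on $U^\perp$ is additive on short exact sequences
  and positive on non-zero objects.
\end{Lemma}

\begin{proof}
  By (S2) the object $U$ contains some $\Oo(\vx)$, so the tilting
  object $G=G_{\vx}$ lies in $\Sub U$. Lemma~\ref{lem:universal}(a)
  gives an exact sequence $0\ra G\ra U^m\ra Q\ra0$ with $U\oplus Q$
  rigid. For $Z\in U^\perp$ it yields
  $$
  \Ext(G,Z)=0,\qquad
  \Hom(G,Z)\simeq\Ext(Q,Z)\simeq\dual\Hom(Z,\tau Q).
  $$
  Since $G^\perp=0$, the last three spaces are non-zero if $Z\neq0$.
  This proves (b) with $I=\tau Q$, and it shows that $U\oplus Q$ is
  tilting. Let $T_U$ be the basic object with
  $\add T_U=\add(U\oplus Q)$. For $X$ as in (a) we have
  $\Ext(T_U\oplus X,U)=0$ and $T_U\oplus X\in\Gen U$. Hence
  $T_U\oplus X$ is rigid, and $X\in\add T_U$.
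\end{proof}

\section{Descent}\label{sec:descent}

The inequality of the introduction comes from the following embedding.

\begin{Lemma}\label{lem:embedding}
  Let $E$ be exceptional and let $P\in E^\perp\cap\Sub E$ be
  indecomposable. Then $E\oplus P$ is rigid, and for each $I\in\Her$
  there is a monomorphism
  $$
  P^h\ra E^{\hom(E,I)}\quad\text{with}\quad
  h\geq\hom(P,E)\hom(E,I)-\hom(P,I).
  $$
\end{Lemma}

\begin{proof}
  We have $\Ext(E,E\oplus P)=0$ and $E\oplus P\in\Sub E$. So
  $E\oplus P$ is rigid, and $P$ is exceptional. Let $K\in E^\perp$ be
  the kernel of the evaluation $E^{\hom(E,I)}\ra I$ and put
  $h=\hom(P,K)$. The bound on $h$ holds because $\Hom(P,-)$ is left
  exact.

  It remains to show that the evaluation $P^h\ra K$ is a monomorphism.
  Let $N$ be its kernel and $J$ its image. Then $N\in E^\perp$ and
  $J\in\Sub E$, hence $\Ext(J,N)=0$, and $N$ is a direct summand of
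  $P^h$. But $\Hom(P,N)=0$ by Lemma~\ref{lem:universal}(b). Thus $N=0$.
\end{proof}

\begin{Proposition}\label{prop:descent}
  Let $(\Ww,\ell)$ be either $(\Her,\rank)$ or $(U^\perp,\ell_U)$,
  where $U$ is rigid of positive rank. Let $E\in\Ww$ be an exceptional
  object having a quotient $Y\in\Ww$ with $0<\ell(Y)<\ell(E)$. Then
  there is an exceptional object $E'\in\Ww$ such that $E\oplus E'$ is
  rigid and $0<\ell(E')<\ell(E)$.
\end{Proposition}

\begin{proof}
  There is an object $I\in\Her$ with $\ell=\hom(-,I)$ on
  $\Ww\cap\Sub E$. In the first case this follows from (S2), since $E$
  is a bundle, and in the second case from the definition of $\ell_U$.

  Put $e=\ell(E)$. The evaluation $E^b\ra Y$ is an epimorphism. Its
  kernel $K$ lies in $\Ww\cap E^\perp$, and $\ell(K)=be-\ell(Y)$ is not
  divisible by $e$. Choose an indecomposable summand $P$ of $K$ such
  that $\ell(P)$ is not divisible by $e$. By
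  Lemmas~\ref{lem:universal}(a) and~\ref{lem:embedding} we get an exact
  sequence
  $$
  0\ra P\ra E^m\ra C\ra 0,\qquad m=\hom(P,E),
  $$
  in $\Ww$ with $E\oplus P$ and $E\oplus C$ rigid. Neither $\ell(P)$
  nor $\ell(C)=me-\ell(P)$ is divisible by $e$, so both are positive
  and different from $e$.

  Lemma~\ref{lem:embedding}, applied to $I$, gives a monomorphism
  $P^h\ra E^e$ with $h\geq me-\ell(P)=\ell(C)$. Its cokernel lies in
  $\Ww$, and therefore
  $$
  \ell(P)\,\ell(C)\leq\ell(P^h)\leq\ell(E^e)=e^2 .
  $$
  If $\ell(P)<e$, take $E'=P$. Otherwise $\ell(P)>e$, so $\ell(C)<e$,
  and we take for $E'$ an indecomposable summand of $C$ with
  $\ell(E')>0$.
\end{proof}

\section{The tilting graph}\label{sec:graph}

\subsection*{Lifting from a perpendicular category}

Fix a rigid object $U$ of positive rank. For an object $X$ with
$\Ext(U,X)=0$ let $tX\in\Gen U$ be the image of the evaluation
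$U^b\ra X$, and put $\ol X=X/tX$. This is functorial in $X$. We have
$\ol X\in U^\perp$, since $\Hom(U,tX)=\Hom(U,X)$ and
$\Ext(U,tX)=0=\Ext(U,X)$.

Conversely, for $Z\in U^\perp$ a basis of $\Ext(Z,U)$ defines the
universal extension
$$
0\ra U^a\ra\wt Z\ra Z\ra0 .
$$
Its connecting map $\Hom(U^a,U)\ra\Ext(Z,U)$ is surjective, so
$\Ext(\wt Z,U)=0$. Moreover $\Ext(U,\wt Z)=0$ and $\wt Z/t\wt Z=Z$. For
$X$ as above, both $\Ext(\wt Z,tX)$ and $\Ext(U,\ol X)$ vanish, whence
\begin{equation}\label{eq:lift}
  \Ext(Z,\ol X)=0\quad\Longrightarrow\quad
  \Ext(\wt Z,\ol X)=0\quad\Longrightarrow\quad\Ext(\wt Z,X)=0 .
\end{equation}

\begin{Lemma}\label{lem:lift}
  Let $Z,Z'\in U^\perp$.
  \begin{itemize}
  \item[\textnormal{(a)}] If $Z\oplus Z'$ is rigid, then so is
    $U\oplus\wt Z\oplus\wt{Z'}$.
  \item[\textnormal{(b)}] If $T\in\Gamma(U)$ and $Z$ is a direct summand
    of $\ol T$, then $Z$ is rigid and $T\in\Gamma(U\oplus\wt Z)$.
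  \item[\textnormal{(c)}] If $Z$ is exceptional and simple in
    $U^\perp$, then $T_{U\oplus\wt Z}$ is equal or adjacent to $T_U$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  (a) Apply \eqref{eq:lift} to $Z$ and to $Z'$, with
  $X=U\oplus\wt Z\oplus\wt{Z'}$.

  (b) The outer terms of the exact sequence
  $\Hom(tT,\ol T)\ra\Ext(\ol T,\ol T)\ra\Ext(T,\ol T)$ vanish. So
  $\ol T$ and $Z$ are rigid, $\wt Z$ is rigid by (a), and
  $\Ext(\wt Z,T)=0$ by \eqref{eq:lift}. Also $\Ext(T,\wt Z)=0$, because
  $U$ and $Z$ lie in $\Gen T$. As $T$ is maximal rigid,
  $\wt Z\in\add T$.

  (c) Let $X$ be an indecomposable summand of $T_{U\oplus\wt Z}$ that
  is not a summand of $T_U$. Since $\Ext(X,U)=0$,
  Lemma~\ref{lem:completion}(a) shows that $\ol X\neq0$. By the
  construction of $T_{U\oplus\wt Z}$ we have $X\in\Gen(U\oplus\wt Z)$,
  so $\ol X\in\Gen Z$. As $Z$ is simple in $U^\perp$, the object
  $\ol X$ is a direct sum of copies of $Z$.

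  If $X'$ is another such summand, there are therefore morphisms
  $\ol X\ra\ol{X'}\ra\ol X$ with non-zero composition. They lift to
  morphisms $X\ra X'\ra X$, since $\Ext(X,tX')=0=\Ext(X',tX)$. The
  composition of the lifts is non-zero, hence invertible by (S4), and
  so $X\simeq X'$. Thus at most one indecomposable summand of
  $T_{U\oplus\wt Z}$ is missing from $T_U$. Both objects have $n$
  indecomposable summands, and the claim follows.
\end{proof}

\subsection*{Connectedness}

We first keep a summand fixed.

\begin{Proposition}\label{prop:face}
  If $U$ is rigid of positive rank, then $\Gamma(U)$ is connected.
\end{Proposition}

\begin{proof}
  We use descending induction on $|U|\leq n$. For exceptional
  $Z\in U^\perp$ the object $U\oplus\wt Z$ is rigid, and
  $|U\oplus\wt Z|>|U|$ because $\Hom(\wt Z,Z)\neq0=\Hom(U,Z)$. (In
  particular there is no such $Z$ if $|U|=n$.) By induction the
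  subgraph $\Gamma(U\oplus\wt Z)$ of $\Gamma(U)$ is connected.

  We show by induction on $\ell_U(Z)$ that this subgraph lies in the
  component of $T_U$ in $\Gamma(U)$. If $Z$ is simple in $U^\perp$,
  this follows from Lemma~\ref{lem:lift}(c). Otherwise $Z$ has a
  quotient $Y\in U^\perp$ with $0<\ell_U(Y)<\ell_U(Z)$.
  Proposition~\ref{prop:descent} then gives an exceptional
  $Z'\in U^\perp$ with $Z\oplus Z'$ rigid and $\ell_U(Z')<\ell_U(Z)$.
  By Lemmas~\ref{lem:lift}(a) and~\ref{lem:completion}(a) the graphs
  $\Gamma(U\oplus\wt Z)$ and $\Gamma(U\oplus\wt{Z'})$ have a common
  vertex, so the assertion for $Z'$ implies that for $Z$.

  Now let $T\in\Gamma(U)$. If $\ol T=0$, then $T=T_U$ by
  Lemma~\ref{lem:completion}(a). Otherwise $\ol T$ has an
  indecomposable summand $Z$. By Lemma~\ref{lem:lift}(b) it is
  exceptional and $T\in\Gamma(U\oplus\wt Z)$. In both cases $T$ lies in
  the component of $T_U$.
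\end{proof}

\begin{Theorem}\label{thm:main}
  For every weighted projective line the tilting graph
  $\Gamma_\Her=\Gamma_\Clu$ is connected.
\end{Theorem}

\begin{proof}
  Each tilting object has an exceptional bundle $E$ as a summand, and
  $\Gamma(E)$ is connected by Proposition~\ref{prop:face}. It therefore
  suffices to show, by induction on $\rank E$, that $\Gamma(E)$ lies in
  the component containing $\Gamma(\Oo)$.

  \emph{Case $\rank E=1$.} For $\vx\in\LL$ and $0\leq\vy\leq\vc$, the
  object $G_{\vx}$ is a common vertex of $\Gamma(\Oo(\vx))$ and
  $\Gamma(\Oo(\vx-\vy))$. These $\vy$ generate $\LL$, so all the graphs
  $\Gamma(\Oo(\vx))$ lie in one component.

  \emph{Case $\rank E\geq2$.} The quotient $Y$ of $E$ by a line bundle
  contained in it satisfies $0<\rank Y<\rank E$.
  Proposition~\ref{prop:descent} gives an exceptional bundle $E'$ of
  smaller rank with $E\oplus E'$ rigid. Then $T_{E\oplus E'}$ is a
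  common vertex of $\Gamma(E)$ and $\Gamma(E')$, and we conclude by
  induction.
\end{proof}

\begin{Remark}
  For $\chi_\Her\geq0$ this is \cite[Thm.~8.8]{BKL}. The domestic case
  was known earlier, see \cite{HU,BMRRT}. For $\chi_\Her<0$ the
  statement was conjectured by Happel and Unger \cite{HU}, left open in
  \cite{BKL}, and first proved in \cite{FG}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{The cluster
    category of a canonical algebra}, Trans. Amer. Math. Soc.
  \textbf{362} (2010), 4313--4330; arXiv:0801.4540.

\bibitem{Bo} K.~Bongartz, \emph{Tilted algebras}, Representations of
  algebras (Puebla, 1980), Lecture Notes in Math. \textbf{903},
  Springer, 1981, 26--38.

\bibitem{BMRRT} A.~B.~Buan, B.~Marsh, M.~Reineke, I.~Reiten and
  G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv.
  Math. \textbf{204} (2006), 572--618.

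\bibitem{FG} C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for
    hereditary categories}, Adv. Math. \textbf{383} (2021), 107670;
  arXiv:1811.04735.

\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted
    projective curves arising in representation theory of finite
    dimensional algebras}, Lecture Notes in Math. \textbf{1273},
  Springer, 1987, 265--297.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~O.~Smal{\o}, \emph{Tilting in
    abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc.
  \textbf{120} (1996), no.~575.

\bibitem{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans.
  Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem{HU} D.~Happel and L.~Unger, \emph{On the set of tilting
    objects in hereditary categories}, Fields Inst. Commun. \textbf{45}
  (2005), 141--159.

\bibitem{Hub} A.~Hubery, \emph{The cluster complex of an hereditary
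    Artin algebra}, Algebr. Represent. Theory \textbf{14} (2011),
  1163--1185.

\bibitem{Ja} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and
    torsion pairs}, Int. Math. Res. Not. (2015), no.~16, 7190--7237.

\bibitem{KM} D.~K\c{e}dzierski and H.~Meltzer, \emph{Schofield
    induction for sheaves on weighted projective lines}, Comm. Algebra
  \textbf{41} (2013), 2033--2039.

\bibitem{Me} H.~Meltzer, \emph{Exceptional vector bundles, tilting
    sheaves and tilting complexes for weighted projective lines}, Mem.
  Amer. Math. Soc. \textbf{171} (2004), no.~808.

\bibitem{Ri} C.~M.~Ringel, \emph{The braid group action on the set of
    exceptional sequences of a hereditary Artin algebra}, Contemp.
  Math. \textbf{171} (1994), 339--352.

\end{thebibliography}

\end{document}
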